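\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Whole-Band Tight-Binding Kondo Model of Alkaline-Earth Atoms in a Mixed-Dimensional Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an alkaline-earth (like) atom in the $^1$S$_0$ state ($g$-atom) which moves along a quasi-one-dimensional optical lattice and collides with a harmonically trapped atom in the $^3$P$_0$ state ($e$-atom). Existing tight-binding Kondo models of this system are obtained by projection, or are fitted to the scattering amplitudes at vanishing quasi-momentum. We construct a Hermitian, energy-independent tight-binding model which reproduces the exact even- and odd-wave amplitudes at every quasi-momentum of the lowest band. Its interaction parameters decay exponentially with the distance from the $e$-atom, and cutting them off after $N$ sites changes the amplitudes by at most $Ce^{-2\kappa N}$. The constant $C$ does not depend on the three-dimensional scattering length, so the bound holds across all confinement-induced resonances. For experimental trap parameters, $\kappa$ can be any number below the decay constant of the Wannier functions, and the exact model cannot in general decay faster. Furthermore, we show that a winding number of the phase shift gives the number of molecular orbitals that a model must contain. With this number the amplitude can be approximated arbitrarily well, while with fewer the error takes its largest possible value. We prove that on infinitely many intervals of the scattering length the odd wave requires a molecular orbital, so that every finite-range single-band interaction fails there.
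\end{abstract}

\maketitle

\section{Introduction}

Fermionic alkaline-earth (like) atoms in the $^1$S$_0$ ($g$-) and $^3$P$_0$ ($e$-) states exchange their nuclear spins when they collide. A trapped $e$-atom among mobile $g$-atoms therefore acts as a Kondo impurity \cite{Gorshkov}. In a quasi-one-dimensional (quasi-1D) tube the exchange can be tuned by confinement-induced resonances (CIRs) \cite{Z16,Cheng,ZZ18}, as observed with $^{173}$Yb \cite{Riegger}.

Zhang and Zhang \cite{ZZ} solved the two-body problem of this quasi-(1+0)D system, including the axial lattice of the $g$-atom. They proposed two tight-binding models. Model (I) has an on-site interaction, and model (II) adds an interaction on the two neighboring sites. The parameters are fixed by the 1D scattering lengths, that is, by the limit $k\to0$ of the quasi-momentum. The same low-energy matching underlies the microscopic Hubbard parameters of Refs.~\cite{Buchler,Adlong}, while recent Kondo proposals use overlaps of Wannier functions \cite{Amaricci,Xu}.

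Kondo physics, however, takes place at the Fermi momentum, and Ref.~\cite{ZZ} itself found the resonance positions to be very sensitive to $k$. Finite momenta can be treated with an energy-dependent interaction \cite{Rittenhouse,Xiao}, at the price of giving up a Hamiltonian. For translation-invariant lattices one can also add dressed molecules to the model \cite{Duan,Stecher,Wall}, and Cui found them necessary for the bound states near an odd-wave resonance \cite{Cui}. To our knowledge, none of these approaches has given an energy-independent model with a proved error bound over the whole band, or the number of molecules that is required.

In this work we obtain both for the system of Ref.~\cite{ZZ}. We use the discrete Marchenko method \cite{CaseKac,Teschl} in its Hilbert-space form \cite{VY}, the known link between analyticity and exponential decay of Jacobi matrices \cite{DS}, and Levinson's theorem for a chain \cite{Childs}. The new step is a bound on the Marchenko kernel of the full two-atom problem which is independent of the 3D scattering length. We also identify the optimal decay constant, and prove that the need for molecular orbitals actually arises in this system. All the results are analytical.

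Sec.~II defines the system, and Sec.~III presents the model and our results. In Sec.~IV we derive the model parameters from the exact amplitudes. Sec.~V treats the molecular orbitals, and Sec.~VI is a summary. The longer calculations are in the appendixes.

\section{System and Hamiltonian}

We set $\hbar$, the atomic mass $m$ and the lattice constant to unity. The Hamiltonian of Ref.~\cite{ZZ} is $H=H_0+U_+{\cal P}_++U_-{\cal P}_-$, with
\begin{align}
H_0&=\Big[-\nabla_{\bm\rho}^2+\tfrac14\omega_\perp^2\rho^2\Big]+\Big[-\tfrac12\partial_{z_e}^2+\tfrac12\omega_z^2z_e^2\Big]+H_g-E_0,\\
H_g&=-\tfrac12\partial_{z_g}^2+s_gE_R\sin^2(\pi z_g),\qquad
U_\xi=4\pi a_s^{(\xi)}\delta({\bf r})\,\partial_r(r\,\cdot).
\end{align}
Here ${\bf r}=({\bm\rho},z_g-z_e)$ is the relative position, $E_R=\pi^2/2$, $s_g>0$ and $E_0=\omega_\perp+\omega_z/2$. The operators ${\cal P}_{+(-)}$ project on the nuclear-spin singlet (triplet). These two channels decouple, so we usually drop $\xi$ and write $\alpha=1/(4\pi a_s)$. We restrict ourselves to zero axial angular momentum, since the other sectors do not interact. The ground states of the two traps are $\chi_0({\bm\rho})$ and $\phi_0(z_e)$.

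Let $[E_b,E_t]$ be the lowest band of $H_g$, with width $W$, and let $E_2$ be the bottom of the second band. Excited trap states become accessible at $E_c=E_b+\min(\omega_z,2\omega_\perp)$. Our only assumption is that collisions in the lowest band are elastic:
\begin{equation}
E_t<E_c.\label{assume}
\end{equation}

Let $\psi_{\rm e}(z,E)$ and $\psi_{\rm o}(z,E)$ be the even and odd solutions of $H_g\psi=E\psi$ with $\psi_{\rm e}(0)=\psi_{\rm o}'(0)=1$. Both are entire in $E$. We define
\begin{equation}
\zeta=e^{ik},\qquad x=-\zeta-\zeta^{-1}=-2\psi_{\rm e}(1,E),\qquad \ell(E)=\psi_{\rm o}(1,E),
\end{equation}
where the second relation is the dispersion relation. We also define the decay constant $\kappa_*>0$ by
\begin{equation}
\cosh\kappa_*=\max_{E_t\le E\le\min(E_2,E_c)}|\psi_{\rm e}(1,E)|.
\end{equation}

Two known properties of $H_g$ are needed. First, $\psi_{\rm e}(1,E)$ has a single extremum $E_K$ in the first gap, and the band energy is analytic for $|{\rm Im}\,k|<{\rm Im}\,k(E_K)$ \cite{Kohn}. Thus $E=E(x)$ is analytic in the annulus
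\begin{equation}
e^{-\kappa_*}<|\zeta|<e^{\kappa_*}.\label{annulus}
\end{equation}
There $E$ is real exactly when $x$ is real, and then $E'(x)>0$ and $E<\min(E_2,E_c)$. Second, the zeros of $\ell(E)$ are real and the lowest one is $E_2$ \cite{DLMF}. Hence $\ell\ne0$ in the annulus, and $\ell>0$ for real $x$.

If $E_2<E_c$, then (\ref{assume}) holds and $\kappa_*={\rm Im}\,k(E_K)$ is Kohn's decay constant of the Wannier functions. This covers the range $0.5\le s_g\le8$, $15\le s_\perp\le50$ of Refs.~\cite{Riegger,ZZ}, with $s_\perp$ the transverse lattice depth. Indeed, in that range $\omega_z=2\sqrt{3.3s_g}\,E_R$ and $2\omega_\perp>12E_R$. Both exceed $(1+3s_g/4)E_R$, which bounds $E_2-E_b$, as the trial function $\sin\pi z$ on $[0,1]$ shows.

The total parity $p={\rm e},{\rm o}$ is conserved. With the amplitudes $f^{(p)}(k)$ of Ref.~\cite{ZZ} we write
\begin{equation}
S_p=1+2f^{(p)}=e^{2i\delta_p},\qquad \Sigma=\sigma_pS_p,\qquad\sigma_{\rm e}=1,\quad\sigma_{\rm o}=-1.
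\end{equation}

\section{Tight-binding models}

\subsection{Two-body model}

Let $T_{\rm 1D}$ be the nearest-neighbor hopping Hamiltonian with rate $t$. In the basis $|0\rangle_g$ and $(|n\rangle_g\pm|-n\rangle_g)/\sqrt2$ it splits into an even and an odd chain, which begin at $\bar n_{\rm e}=0$ and $\bar n_{\rm o}=1$, respectively. We keep this structure, but allow the couplings and the first site to change.

{\bf Model (III).} In each spin and parity channel the Hamiltonian is $t\,h$, where
\begin{equation}
h=\sum_{n\ge n_0}\Big[u_n|n\rangle\langle n|-t_n\big(|n\rangle\langle n+1|+{\rm h.c.}\big)\Big],\qquad t_n>0.\label{chain}
\end{equation}
If $n_0<\bar n_p$, the additional sites are molecular orbitals. If $n_0>\bar n_p$, the first sites are decoupled, as they would be by an infinite on-site energy. The amplitude of the model is defined by the solution of $h\psi=x\psi$ with $\psi_n\to\zeta^{-n}+\Sigma\zeta^n$ for $n\to\infty$.

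We also need an integer attached to the amplitude. In Sec.~IV we show that $\Sigma(\zeta)$ is analytic near the unit circle, with $\Sigma(\zeta)\Sigma(1/\zeta)=1$. Let $w$ be its winding number. Let $r_\pm=1$ if $\Sigma(\pm1)=1$, and $r_\pm=0$ if $\Sigma(\pm1)=-1$, and put $r=r_++r_-$. Since $\Sigma(-1)=(-1)^w\Sigma(1)$, the {\it index}
\begin{equation}
\mu_p=\frac{w+r}{2}-1+\bar n_p\label{index}
\end{equation}
is an integer. For example, $\mu_{\rm o}=[\delta_{\rm o}(\pi)-\delta_{\rm o}(0)]/\pi$ when $f^{\rm(o)}$ vanishes at both band edges.

Our results are as follows. Fix any $0<\kappa<\kappa_*$. In a) and b), the constants $C$ and $N_0$ depend on $\kappa$, $s_g$, $\omega_z$ and $\omega_\perp$, but {\it not} on $a_s$.

\begin{itemize}
\item[{\bf a)}] For every $a_s$, including $a_s=\infty$, and for each parity, there is a chain (\ref{chain}) whose amplitude equals $f^{(p)}(k)$ for all $0\le k\le\pi$. Its parameters are given by Eqs.~(\ref{F}) and (\ref{n0})--(\ref{tu}), and satisfy
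\begin{equation}
|t_n-1|+|u_n|\le Ce^{-2\kappa n}\quad(n\ge1),\qquad t_n,|u_n|\le2\cosh\kappa_*\quad(\text{all }n).\label{decay}
\end{equation}

\item[{\bf b)}] For $N\ge N_0$, put $t_n=1$ and $u_n=0$ for $n>N$, and replace $t_N,u_N$ by the values (\ref{cut}). The amplitude $f_N^{(p)}$ of this finite-range model obeys
\begin{equation}
\max_{0\le k\le\pi}\big|f^{(p)}(k)-f_N^{(p)}(k)\big|\le Ce^{-2\kappa N}.\label{error}
\end{equation}

\item[{\bf c)}] Let $E_2<E_c$. For all $a_s$ outside a countable set, no chain with the exact amplitude has $|t_n-1|+|u_n|=O(e^{-2\kappa'n})$ with $\kappa'>\kappa_*$.

\item[{\bf d)}] Consider all Hermitian, energy-independent, parity-conserving models which equal $T_{\rm 1D}$ outside some finite region and contain $\nu\ge0$ additional orbitals of parity $p$. Their amplitudes $\tilde f^{(p)}$ satisfy
\begin{equation}
\inf_{\rm models}\ \max_{0\le k\le\pi}\big|f^{(p)}-\tilde f^{(p)}\big|=
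\begin{cases}0,&\nu\ge\mu_p,\\ 1,&\nu<\mu_p.\end{cases}\label{zeroone}
\end{equation}
Unitarity does not allow a difference larger than 1.

\item[{\bf e)}] There are infinitely many intervals of $a_s>0$, accumulating at zero, in each of which $\mu_{\rm o}\ge1$ except at finitely many points. In the variable $1/a_s^2$, each has length at least $mW/(3\hbar^2)$.
\end{itemize}

The parameters of models (I) and (II) have poles as functions of $a_s$. By (\ref{decay}), those of model (III) stay bounded, and it is the integer $n_0$ that changes instead. Models (I) and (II) have $\nu=0$. By d) and e), on the intervals of e) no choice of their parameters, and no extension of their range, reproduces the odd wave over the band.

Result b) also controls the spin-exchange collision rate $R_{\rm se}=\frac14\sum_p|f^{(p)}_--f^{(p)}_+|^2$ of Ref.~\cite{ZZ}. Because $|f_-^{(p)}-f_+^{(p)}|\le1$, the error of $R_{\rm se}(k)$ is at most $2Ce^{-2\kappa N}$. The same holds for its average over any momentum distribution in the band.

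\subsection{Form as a Kondo model}

Let $X_\xi$ be an on-site or hopping matrix element which is present in both spin channels. Then
\begin{equation}
X_+{\cal P}_++X_-{\cal P}_-=\frac{3X_-+X_+}{4}+\frac{X_--X_+}{4}\,{\bm\sigma}^{(g)}\!\cdot{\bm\sigma}^{(e)}.
\end{equation}
Model (III) is therefore a Kondo model with exchange on sites and on bonds, together with singlet or triplet molecular states of the impurity. In the original site basis, the difference between the even and odd chains also connects the two sides of the impurity. By (\ref{decay}), the interaction between sites $n$ and $n'$ is $O(e^{-\kappa(|n|+|n'|)})$. Second quantization extends the model to a dilute gas, as in Ref.~\cite{ZZ}, but our error bounds concern a single $g$-atom.

\section{Scattering amplitude and the model parameters}

\subsection{Exact amplitudes in the whole band}

Let $(\tau\Psi)(z)=\Psi({\bm\rho}=0,z_g=z,z_e=z)$ and $R_0(E)=(H_0-E)^{-1}$. As usual for confined zero-range problems \cite{Peano,MC,ZZ}, we introduce the contact operator $\Gamma(E)=-[\tau R_0(E)\tau^\dagger]_{\rm reg}$, where the $1/r$ singularity is removed. Fix a reference energy $E_{\rm ref}<-E_0$. Appendix~\ref{appA} shows that $\Gamma_{\rm ref}=\Gamma(E_{\rm ref})$ is positive with a compact inverse, and that $\tau R_0$ is bounded. The differences
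\begin{equation}
\Gamma(E)-\Gamma(E')=-(E-E')\,\tau R_0(E)R_0(E')\tau^\dagger\label{diff}
\end{equation}
are therefore bounded. The pseudopotential defines the self-adjoint Hamiltonian whose resolvent is \cite{Posilicano,CDF}
\begin{equation}
R(E)=R_0+R_0\tau^\dagger\,[\Gamma(E)-\alpha]^{-1}\,\tau R_0.\label{krein}
\end{equation}
The second term is compact, so the spectrum of $H$ is discrete wherever $H_0$ has none.

The Bloch wave with multiplier $\zeta$ is $\psi_B=\psi_{\rm e}+M_{\rm o}\psi_{\rm o}$, where
\begin{equation}
M_{\rm o}=\frac{\zeta-\zeta^{-1}}{2\ell(E)},\qquad M_{\rm e}=-\frac1{M_{\rm o}}.
\end{equation}
For $|\zeta|<1$ the kernel of $(H_g-E)^{-1}$ is
\begin{align}
G_E(z,z')&=M_{\rm e}\psi_B(z_>)\psi_B(-z_<)=\sum_pM_p\psi_p(z)\psi_p(z')+L_E(z,z'),\label{green}\\
L_E(z,z')&=-{\rm sign}(z-z')\,[\psi_{\rm o}(z)\psi_{\rm e}(z')-\psi_{\rm e}(z)\psi_{\rm o}(z')].
\end{align}
The kernel $L_E$ is entire in $E$. Put $v_p(z,E)=\chi_0(0)\phi_0(z)\psi_p(z,E)$, and let $(\cdot,\cdot)$ denote the product without complex conjugation. In the sector of parity $p$ we then have
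\begin{align}
\Gamma(E)&=K(E)-M_p\,|v_p)(v_p|,\label{split}\\
K(E)&=\Gamma_{\rm ref}-\tau Q[R_0(E)-R_0(E_{\rm ref})]\tau^\dagger-\chi_0(0)^2\,\phi_0[L_E-G_{E_{\rm ref}}]\phi_0,\label{K}
\end{align}
where $Q$ projects on the trap states other than $\chi_0\phi_0$. The Gaussian $\phi_0$ overcomes the exponential growth of $\psi_p$. Hence $K(E)-\Gamma_{\rm ref}$ is bounded and analytic for $E\notin[E_c,\infty)$, and $K(E)$ is self-adjoint for real $E<E_c$.

The scattering state is $\chi_0\phi_0\psi_p+R_0\tau^\dagger(\Gamma-\alpha)^{-1}v_p$. Taking $z_g\to+\infty$ in (\ref{green}) gives
\begin{equation}
f^{(p)}=M_pT_p,\qquad T_p=\big(v_p,[\Gamma(E)-\alpha]^{-1}v_p\big).\label{f}
\end{equation}

For non-real $E$ and $|\zeta|<1$, Eq.~(\ref{diff}) shows that $\Gamma$ has an imaginary part of definite sign, so $\Gamma-\alpha$ is invertible. By (\ref{split}) and the meromorphic Fredholm theorem \cite{RS}, $\Sigma$ is meromorphic in the annulus (\ref{annulus}). Under $\zeta\to1/\zeta$ only the sign of $M_p$ changes, which turns $T_p$ into $T_p/(1+2M_pT_p)$. Thus $\Sigma(\zeta)\Sigma(1/\zeta)=1$. Since also $\Sigma(\zeta^*)=\Sigma(\zeta)^*$, we have $|\Sigma|=1$ on the unit circle, and there are no poles on it.

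\subsection{A bound independent of the scattering length}

We now remove the explicit dependence of (\ref{f}) on $\alpha$ by cutting off the incident wave, a device familiar from black-box scattering theory \cite{SZ}. Let
\begin{equation}
\Phi_E=(H_0-E)\Big[\chi_0({\bm\rho})\phi_0(z_e)\psi_p(z_g,E)\,e^{-(z_g-z_e)^2}\Big].
\end{equation}
This vector is square integrable, entire in $E$, real for real $E$, and independent of $a_s$. By construction $\tau R_0\Phi_E=v_p$. Inserting this into (\ref{f}) and using (\ref{krein}), we obtain
\begin{equation}
T_p=\big(\Phi_E,[R(E)-R_0(E)]\Phi_E\big),\qquad e^{-\kappa_*}<|\zeta|<1.\label{key}
\end{equation}
The interaction now enters only through the resolvent of a self-adjoint operator.

It follows that the poles $\zeta_j$ of $\Sigma$ in this region are real and simple, and correspond to bound states of $H$. If $\Pi_j$ is the projector on the bound states at that energy, then
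\begin{equation}
c_j^2\equiv-\frac1{\zeta_j}\mathop{\rm Res}_{\zeta_j}\Sigma
=\left.\frac{2\sigma_pM_p\,\|\Pi_j\Phi_E\|^2}{(\zeta^{-1}-\zeta)E'(x)}\right|_{\zeta_j}>0,\label{cj}
\end{equation}
because $\sigma_pM_p$ has the sign of $\zeta^{-1}-\zeta$.

Choose $\kappa<\kappa_1<\kappa_2<\kappa_*$, and let $\zeta_1,\dots,\zeta_B$ be the poles with $e^{-\kappa_1}<|\zeta_j|<1$. The Marchenko kernel is
\begin{equation}
F(n)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\Sigma(e^{ik})e^{ikn}+\sum_{j=1}^Bc_j^2\zeta_j^n.\label{F}
\end{equation}
By (\ref{cj}), it equals $\oint\Sigma\zeta^{n-1}d\zeta/(2\pi i)$ over a circle just outside $|\zeta|=e^{-\kappa_1}$. For $n\ge1$, only the term $2\sigma_pM_pT_p$ of $\Sigma$ contributes.

Let $\Pi$ be the spectral projector of $H$ on the open interval $I=\{E(x):-2\cosh\kappa_1<x<2\cosh\kappa_1\}$. We write $R-R_0=R\Pi+R(1-\Pi)-R_0$ in (\ref{key}), and move the contour separately for each term.
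\begin{itemize}
\item The term $R\Pi$ is analytic down to $|\zeta|=e^{-\kappa_2}$. On that circle $E$ stays away from $I$.
\item The term $R(1-\Pi)$ is analytic up to $|\zeta|=e^{-\kappa}$. On that circle $E$ stays away from $\mathbb R\setminus I$.
\item The term $R_0$ is also analytic up to $|\zeta|=e^{-\kappa}$, where $E$ stays away from the spectrum of $H_0$.
\end{itemize}
Let $d_{\min}>0$ be the smallest of these three distances, none of which involves $a_s$. By the spectral theorem each of the three operators has norm at most $1/d_{\min}$ on its circle. Therefore
\begin{equation}
|F(n)|\le C_1e^{-\kappa n}\quad(n\ge1),\qquad
C_1=\frac6{d_{\min}}\ \max_{|\zeta|\in\{e^{-\kappa},\,e^{-\kappa_2}\}}|M_p|\,\|\Phi_E\|^2.\label{Fbound}
\end{equation}
The constant $C_1$ contains only quantities of the non-interacting problem.

\subsection{Parameters of the exact model}

The chain begins at
\begin{equation}
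n_0=\bar n_p-\mu_p-B.\label{n0}
\end{equation}
For each $n\ge n_0-1$ we solve the linear equations
\begin{equation}
A_{nm}+F(n+m)+\sum_{l>n}A_{nl}F(l+m)=0\qquad(m>n),\label{march}
\end{equation}
and for $n\ge n_0$ we set
\begin{equation}
t_n=\frac{\gamma_{n+1}}{\gamma_n},\qquad u_n=A_{n-1,n}-A_{n,n+1},\qquad
\gamma_n^{-2}=1+F(2n)+\sum_{m>n}A_{nm}F(n+m).\label{tu}
\end{equation}
Appendix~\ref{appB} proves that (\ref{march}) has a unique square-summable solution, that the chain has exactly the amplitude $\Sigma$, and that (\ref{Fbound}) implies (\ref{decay}). This is result a). The expression for $\gamma_n^{-2}$ vanishes at $n=n_0-1$, so the chain ends there by itself.

The bound states of $h$ lie at $x_j=-\zeta_j-\zeta_j^{-1}$. If one also wants the exact dispersion and the exact energies of these bound states, one uses $E(h)$ in place of $t\,h$. The two operators have the same eigenvectors.

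As a check, take the even-wave amplitude of model (I) with on-site energy $ut$,
\[
\Sigma=\frac{1-u\zeta-\zeta^2}{1+u\zeta-\zeta^2},
\]
and retain its bound state. Then $n_0=0$, $F(-1)=-2u$, $F(0)=1$ and $F(n\ge1)=0$. Equations (\ref{march}) and (\ref{tu}) give $u_0=u$ and $t_0=\sqrt2$, with all other sites free. This is model (I) in the even basis.

\subsection{Finite-range models}

A plain truncation can fail at the band edges, where the group velocity vanishes. We avoid this by adjusting the last site. Define
\begin{equation}
j_n(\zeta)=\gamma_n\Big(\zeta^n+\sum_{m>n}A_{nm}\zeta^m\Big),\qquad Y(\zeta)=u_N-t_N\frac{j_{N+1}(\zeta)}{j_N(\zeta)}.\label{jost}
\end{equation}
The adjusted parameters are
\begin{equation}
\tilde u_N=\tfrac12[Y(1)+Y(-1)],\qquad \tilde t_N^{\,2}=\tfrac12[Y(-1)-Y(1)].\label{cut}
\end{equation}
With this choice the effect of the discarded sites is reproduced exactly at both band edges. Appendix~\ref{appB} shows that (\ref{error}) follows, which is result b).

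\subsection{Optimality of the decay constant}

Let $E_2<E_c$. Near $E_K$ the function $\zeta(E)$ is analytic, with $|\zeta(E_K)|=e^{-\kappa_*}$ and $\zeta'(E_K)=0$.

Suppose that a chain with the exact amplitude has $|t_n-1|+|u_n|=O(e^{-2\kappa'n})$, with $\kappa'>\kappa_*$. Its Jost function is then analytic for $|\zeta|<e^{\kappa'}$ \cite{DS}, so $\Sigma$ is meromorphic in $\zeta$ near $\zeta(E_K)$. If $\alpha$ is not an eigenvalue of $\Gamma(E_K)$, Eq.~(\ref{f}) shows that $\Sigma$ is analytic in $E$ at $E_K$. The chain rule then forces $d(M_pT_p)/dE=0$ at $E_K$.

On the other hand, regard this derivative as a meromorphic function of $\alpha$. Choose an eigenvalue of $\Gamma(E_K)$ whose projector $P$ has $Pv_p\neq0$. At this eigenvalue the derivative has a double pole, with coefficient
\begin{equation}
-M_p\,(Pv_p,\Gamma'(E_K)Pv_p)=M_p\,\|R_0\tau^\dagger Pv_p\|^2\ne0.
\end{equation}
It therefore vanishes for at most countably many $\alpha$. This proves result c).

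\section{Molecular orbitals and odd-wave resonances}

\subsection{Number of molecular orbitals}

We first show that any model in result d) has index $\tilde\mu_p\le\nu$. Choose $N$ beyond the interaction region. Let $h_{\rm in}$ be the parity-$p$ block, in units of $t$, formed by the sites $n\le N$ and the additional orbitals. Its dimension is $N+1-\bar n_p+\nu$.

Write $\langle N|(x-h_{\rm in})^{-1}|N\rangle={\sf q}(x)/{\sf p}(x)$ in lowest terms. The polynomials are real, of degrees $d-1$ and $d$, with $d\le\dim h_{\rm in}$. The Schr\"odinger equation gives $\psi_N=-({\sf q}/{\sf p})\psi_{N+1}$, and hence
\begin{equation}
\tilde\Sigma=-\zeta^{2(d-N)}\frac{{\cal D}(1/\zeta)}{{\cal D}(\zeta)},\qquad {\cal D}(\zeta)=\zeta^d[{\sf p}(x)+\zeta\,{\sf q}(x)].
\end{equation}
Here ${\cal D}$ is a polynomial with ${\cal D}(0)\ne0$. On the unit circle it can vanish only at $\pm1$, because ${\sf p}$ and ${\sf q}$ have no common zero.

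Each zero inside the circle lowers the winding number by two, and each zero at $\pm1$ lowers it by one. Moreover, $\tilde\Sigma(\pm1)=1$ requires ${\cal D}(\pm1)=0$. Thus $\tilde w+\tilde r\le2(d-N)$, which gives $\tilde\mu_p\le\nu$. This is Levinson's theorem \cite{Childs} as an inequality.

Now suppose that $\max|f^{(p)}-\tilde f^{(p)}|<1$. Then $\Sigma/\tilde\Sigma$ never equals $-1$ on the circle. The two functions therefore have the same winding number and the same values at $\pm1$, so $\mu_p=\tilde\mu_p\le\nu$. This proves the second line of (\ref{zeroone}).

For the first line, apply Appendix~\ref{appB} with no bound states retained, that is, with $B=0$. The kernel (\ref{F}) still decays exponentially, now at a rate which may depend on $a_s$, since $\Sigma$ is analytic near the circle. By (\ref{n0}) the chain has $\max(\mu_p,0)$ molecular orbitals, and its truncations converge uniformly. Any surplus orbitals are left decoupled.

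The simplest example is an odd chain with $n_0=0$ in which only $u_0$ and $t_0$ are non-trivial. It has
\begin{equation}
f^{\rm(o)}(k)=\frac{it_0^2\sin k}{u_0+2\cos k-t_0^2e^{ik}}.
\end{equation}
For $|u_0|<2-t_0^2$ the phase shift rises by $\pi$ across the band, so $\mu_{\rm o}=1$. No model with $\nu=0$ can approximate this line shape.

\subsection{Odd-wave resonances inside the band}

It remains to show that a positive index occurs for the actual atoms. In the odd sector, Eqs.~(\ref{split}) and (\ref{f}) give
\begin{equation}
\tan\delta_{\rm o}=\frac{\sin k}{\ell(E)}\sum_j\frac{|\langle\eta_j(E),v_{\rm o}\rangle|^2}{\lambda_j(E)-\alpha}.\label{tan}
\end{equation}
Here $\lambda_j$ and $\eta_j$ are the eigenvalues and orthonormal eigenvectors of $K(E)$. They can be chosen analytic for all real $E<E_c$, because $K$ is a self-adjoint holomorphic family of type (A) with compact resolvent \cite{Kato}. We call a branch {\it bright} if its numerator in (\ref{tan}) is not identically zero. Appendix~\ref{appC} proves two facts.
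\begin{itemize}
\item[(i)] Infinitely many branches are bright.
\item[(ii)] There is $\Lambda>0$ such that $d(4\pi\lambda_j)^2/dE\le-1/3$ whenever $E$ is in the band and $\lambda_j(E)\ge\Lambda$.
\end{itemize}

Since $K'(E)$ is bounded on the band and the resolvent is compact, only finitely many branches enter any bounded range of values. By (i), infinitely many bright branches therefore lie above $\Lambda$ throughout the band. Take one of them, and let $\lambda_j(E_t)<\alpha<\lambda_j(E_b)$. By (ii), this interval has length at least $W/3$ in the variable $(4\pi\alpha)^2=1/a_s^2$.

We exclude the finitely many $\alpha$ for which some branch meets $\alpha$ at a band edge, or a bright branch meets $\alpha$ at a zero of its numerator. For all other $\alpha$, the right side of (\ref{tan}) vanishes at both edges and has at least one pole in between. By (ii), it jumps from $+\infty$ to $-\infty$ at every pole as $E$ increases. Thus $\delta_{\rm o}$ passes $\pi/2$ (mod $\pi$) only upwards, and $\mu_{\rm o}$ equals the number of poles. This proves result e).

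Physically, these branches describe a molecule whose center of mass is in an odd trap state, the mechanism known from other mixed-dimensional systems \cite{MC,NT}. We expect the high resonances to be narrow, so that a single-band model may still be accurate away from the resonant momentum. The criterion (\ref{zeroone}) applies to broad and narrow resonances alike.

\section{Summary}

We have constructed a tight-binding Kondo model which reproduces the exact $g$--$e$ scattering amplitudes of the quasi-(1+0)D lattice system in the whole lowest band. Its couplings are bounded and decay exponentially, at any rate below $2\kappa_*$, and its finite-range versions converge exponentially. These bounds are uniform in the quasi-momentum and in the scattering length. The index (\ref{index}) gives the number of molecular orbitals that is necessary and sufficient for the amplitude, and it is positive on infinitely many intervals of $a_s$.

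The inputs of the construction are the amplitudes and bound-state poles, which the integral equation of Ref.~\cite{ZZ} determines. We have not evaluated them, or the constant $C$, for Yb atoms. The number $B+\mu_p$ of molecular orbitals in results a) and b) is finite for each $a_s$, but we have not bounded it uniformly. Three-body collisions and the anharmonicity of the traps lie outside our treatment.

\appendix

\section{The contact operator}\label{appA}

Let $\epsilon=-E-E_0>0$. A tilde marks the operators without the lattice. We use the heat-kernel representation of Refs.~\cite{ZZ18,ZZ}; the argument for compactness parallels Ref.~\cite{CDF}. Between two contact points, the kernel of $e^{-\beta(\tilde H_0+E_0)}$ is
\begin{equation}
{\cal G}_\beta(z,z')=\frac{\omega_\perp}{4\pi\sinh\beta\omega_\perp}\sqrt{\frac{\omega_z}{4\pi^2\beta\sinh\beta\omega_z}}\,
\exp\left[-\frac{(z-z')^2}{2\beta}-\frac{\omega_z[(z^2+z'^2)\cosh\beta\omega_z-2zz']}{2\sinh\beta\omega_z}\right].
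\end{equation}
It is bounded by the free kernel $e^{-(z-z')^2/\beta}/(8\pi^2\beta^2)$, whose integral over $z'$ is $(4\pi\beta)^{-3/2}$.

Put $Z_\beta(z)=\int{\cal G}_\beta\,dz'$. Removing the $1/(4\pi r)$ singularity gives $\tilde\Gamma={\cal V}+{\cal N}$, where
\begin{align}
{\cal V}(z)&=\int_0^\infty d\beta\,\big[(4\pi\beta)^{-3/2}-e^{-\beta\epsilon}Z_\beta(z)\big]\ \ge\ \frac{\sqrt\epsilon}{4\pi},\\
({\cal N}\eta)(z)&=\int_0^\infty d\beta\,e^{-\beta\epsilon}\int dz'\,{\cal G}_\beta(z,z')\,[\eta(z)-\eta(z')].
\end{align}

As a function of $z'$, ${\cal G}_\beta/Z_\beta$ is a normalized Gaussian with mean $(1-b_\beta)z$ and variance $1/P_\beta$, where
\begin{equation}
P_\beta=\frac1\beta+\omega_z\coth\beta\omega_z\ge\frac2\beta,\qquad
b_\beta=\frac{\omega_z\tanh(\beta\omega_z/2)}{P_\beta}\le\frac{\omega_z^2\beta^2}4.\label{gauss}
\end{equation}
Moreover, $Z_\beta(z)=Z_\beta(0)e^{-q_\beta z^2}$ with $q_\beta=(1-b_\beta/2)\,\omega_z\tanh(\beta\omega_z/2)$.

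For small $\beta$ we have $(4\pi\beta)^{3/2}Z_\beta(0)=1+O(\beta^2)$ and $q_\beta=\beta\omega_z^2/2+O(\beta^3)$. Hence
\[
\big|(4\pi\beta)^{3/2}Z_\beta(z)-e^{-\beta\omega_z^2z^2/2}\big|\le C\beta^2
\]
for all $z$ and $\beta$, the case $\beta>1$ being trivial. Integration gives
\begin{equation}
\sup_z|{\cal V}(z)-{\cal V}_0(z)|\le C\epsilon^{-3/2},\qquad {\cal V}_0(z)=\frac1{4\pi}\sqrt{\epsilon+\omega_z^2z^2/2}.\label{V0}
\end{equation}

The quadratic form of ${\cal N}$ is $\frac12\iint{\cal J}(z,z')|\eta(z)-\eta(z')|^2$, with ${\cal J}=\int e^{-\beta\epsilon}{\cal G}_\beta\,d\beta$. We have ${\cal J}\le1/[8\pi^2(z-z')^2]$ everywhere, and ${\cal J}\ge c/(z-z')^2$ on each bounded set, for some $c>0$. The form of $\tilde\Gamma$ is closed and controls the local $H^{1/2}$ norm, and ${\cal V}\to\infty$ for $|z|\to\infty$. By Rellich's theorem it defines a positive self-adjoint operator with compact inverse.

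The lattice potential $V$ lies between 0 and $s_gE_R$, so the heat kernel with the lattice is also below the free one. The Schur test gives
\begin{equation}
\|\tau R_0\|^2,\ \|\tau\tilde R_0\|^2\le\int_0^\infty d\beta\,\beta e^{-\beta\epsilon}(4\pi\beta)^{-3/2}=\frac1{8\pi\sqrt\epsilon}.
\end{equation}
Since $\Gamma-\tilde\Gamma=\tau(\tilde R_0-R_0)\tau^\dagger=\tau\tilde R_0VR_0\tau^\dagger$, we conclude that
\begin{equation}
0\le\Gamma-\tilde\Gamma\le\frac{s_gE_R}{8\pi\sqrt\epsilon},\qquad \Gamma\ge\frac{\sqrt\epsilon}{4\pi},\qquad \Gamma_{\rm ref}\le C(1-\partial_z^2+z^2).\label{Gbounds}
\end{equation}
In particular, $\Gamma_{\rm ref}$ has a compact inverse.

\section{Parameters of the tight-binding model}\label{appB}

Here we prove results a) and b). We use only the following data: a function $\Sigma$ analytic near the unit circle, with $\Sigma(1/\zeta)=1/\Sigma(\zeta)$ and $\Sigma(\zeta^*)=\Sigma(\zeta)^*$; distinct real $\zeta_j$ with $0<|\zeta_j|<1$; positive numbers $c_j$; and the bound (\ref{Fbound}).

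\subsection{A complete set of states}

In ${\cal H}=L^2((0,\pi),dk/2\pi)\oplus\mathbb C^B$ define
\begin{equation}
e_n=(\zeta^{-n}+\Sigma\zeta^n)\oplus(c_j\zeta_j^n)_{j=1}^B,\qquad n\in\mathbb Z.
\end{equation}
Let $\hat x$ be multiplication by $x\oplus(x_j)$. Direct calculation gives
\begin{equation}
\langle e_m,e_n\rangle=\delta_{mn}+F(m+n),\qquad \hat x\,e_n=-e_{n-1}-e_{n+1}.\label{gram}
\end{equation}
We claim that $\{e_n\}_{n\ge n_0}$ is a Riesz basis of ${\cal H}$. For a square-summable series $g(\zeta)=\sum_{n\ge n_0}g_n\zeta^n$ we have
\begin{equation}
\sum_ng_ne_n=[g(1/\zeta)+\Sigma g(\zeta)]\oplus(c_jg(\zeta_j))_j.\label{map}
\end{equation}
This map is bounded, so it suffices to show that it is bijective.

The Laurent series of $\ln(\zeta^{-w}\Sigma/\Sigma(1))$ is odd under $\zeta\to1/\zeta$. Hence $\Sigma=\Sigma(1)\,\zeta^we^{q(1/\zeta)-q(\zeta)}$, with $q$ analytic near the closed unit disk. The substitution $g=e^q\tilde g$ is invertible and preserves the lowest power. Up to the invertible factor $\zeta^{w/2}e^{q(1/\zeta)}$, it turns the first component of (\ref{map}) into
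\begin{equation}
\sum_n\tilde g_n\big[\zeta^{-(n+w/2)}+\Sigma(1)\zeta^{n+w/2}\big].
\end{equation}
By (\ref{index}) and (\ref{n0}), $n\ge n_0+B$ means $n+w/2\ge1-r/2$. For these $n$ the brackets are the cosines or sines, with integer or half-integer frequencies, that form a complete orthogonal system on $(0,\pi)$. The first component is therefore bijective on the series starting at $n_0+B$. On the series starting at $n_0$ it is onto, with a kernel of dimension $B$.

To find this kernel, put
\[
D(\zeta)=\zeta^{n_0+B-1}(1-\zeta)^{r_+}(1+\zeta)^{r_-}e^{q(\zeta)}.
\]
Then $\Sigma=-D(1/\zeta)/D(\zeta)$. The functions $g=D(\zeta){\sf p}(x)$, with ${\sf p}$ a polynomial of degree below $B$, lie in the kernel, and so they fill it. Their second component is $(c_jD(\zeta_j){\sf p}(x_j))_j$. The $x_j$ are distinct and $D(\zeta_j)\ne0$, so this maps the kernel bijectively onto $\mathbb C^B$. The claim follows.

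\subsection{The chain}

For $n\ge n_0-1$, subtract from $e_n$ its projection on the closed span of $\{e_m\}_{m>n}$, and write the result as $e_n+\sum_{m>n}A_{nm}e_m$. By (\ref{gram}), its orthogonality to these $e_m$ is Eq.~(\ref{march}), and its squared norm is $\gamma_n^{-2}$. The Riesz property makes the solution unique, and it is real because $F$ is real. The norm is zero for $n=n_0-1$ and positive for $n\ge n_0$. Thus
\begin{equation}
d_n=\gamma_n\Big(e_n+\sum_{m>n}A_{nm}e_m\Big),\qquad n\ge n_0,
\end{equation}
is an orthonormal basis of ${\cal H}$.

By (\ref{gram}), $\hat xd_n$ lies in the closed span of $\{e_m\}_{m\ge n-1}$. Since $\hat x$ is Hermitian, it is tridiagonal in this basis:
\begin{equation}
\hat xd_n=-t_{n-1}d_{n-1}+u_nd_n-t_nd_{n+1},\qquad t_{n_0-1}=0.\label{rec}
\end{equation}
Comparing the coefficients of $e_{n-1}$ and $e_n$ gives (\ref{tu}). At $n=n_0$ one uses $e_{n_0-1}=-\sum_mA_{n_0-1,m}e_m$. Hence $h$ is unitarily equivalent to $\hat x$. Its eigenvalues are the $x_j$, and $t_n,|u_n|\le\|\hat x\|\le2\cosh\kappa_*$.

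By (\ref{march}), (\ref{Fbound}) and the Cauchy--Schwarz inequality, the quantity $A_n^*=\sup_{m>n}|A_{nm}|e^{\kappa(n+m)}$ is finite for $n\ge0$. It satisfies
\[
A_n^*\le C_1+C_1A_n^*\sum_{l>n}e^{-2\kappa l}.
\]
So there is $n_1\geq1$, depending only on $C_1$ and $\kappa$, such that for $n\ge\max(n_1,n_0-1)$
\begin{equation}
|A_{nm}|\le2C_1e^{-\kappa(n+m)},\qquad |\gamma_n^{-2}-1|\le Ce^{-2\kappa n}\le\tfrac12.\label{Abound}
\end{equation}
Since $\gamma_{n_0-1}^{-2}=0$, this also shows $n_0\le n_1$. Equation (\ref{tu}) gives (\ref{decay}) for $n>n_1$. The remaining $n\ge1$ are covered by the norm bound, after enlarging $C$.

Finally, the first component of $d_n$ is $d_n(k)=j_n(1/\zeta)+\Sigma j_n(\zeta)$. It solves $h\psi=x\psi$ by (\ref{rec}), and tends to $\zeta^{-n}+\Sigma\zeta^n$ by (\ref{Abound}). The chain therefore has the amplitude $\Sigma$.

\subsection{Truncation}

Let $N>n_1$ be large, and put $\varepsilon_N=e^{-2\kappa N}$. By (\ref{Abound}), on the disk $|\zeta|\le e^{\kappa/2}$ the functions $\zeta^{-N}j_N=1+O(\varepsilon_N)$ and $Y=-\zeta+O(\varepsilon_N)$ are analytic. All constants here depend only on $C_1$ and $\kappa$. In particular, $\tilde t_N^{\,2}=1+O(\varepsilon_N)>0$.

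The function $\tilde Y=\tilde u_N-\tilde t_N^{\,2}\zeta$ agrees with $Y$ at $\zeta=\pm1$. The maximum principle, applied to $(Y-\tilde Y)/(1-\zeta^2)$ on this disk, gives
\begin{equation}
|Y-\tilde Y|\le C\varepsilon_N|\sin k|\qquad(|\zeta|=1).\label{YY}
\end{equation}

The two chains have the same equations on the sites $n<N$. They therefore share the real number $\varrho=-x-t_{N-1}\psi_{N-1}/\psi_N$, which is finite except at finitely many $k$. The equations on the sites $n\ge N$ give
\begin{equation}
\Sigma=-\frac{j_N(1/\zeta)}{j_N(\zeta)}\,\frac{\varrho+Y(1/\zeta)}{\varrho+Y(\zeta)},\qquad
\Sigma_N=-\zeta^{-2N}\,\frac{\varrho+\tilde Y(1/\zeta)}{\varrho+\tilde Y(\zeta)}.
\end{equation}
For every real $\varrho$ we have $|\varrho+\tilde Y|\ge\tilde t_N^{\,2}|\sin k|$. With (\ref{YY}) this yields $(\varrho+Y)/(\varrho+\tilde Y)=1+O(\varepsilon_N)$, and so $\Sigma/\Sigma_N=1+O(\varepsilon_N)$ uniformly in $k$. Continuity covers the exceptional points and the band edges. This proves (\ref{error}).

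\section{The odd-wave branches}\label{appC}

\subsection{Proof of (i)}

Suppose that only $d$ branches are bright. Then, for every real $E<E_c$, the vector $v_{\rm o}$ lies in a $d$-dimensional invariant subspace of $K(E)$. For $E<E_b$, Eq.~(\ref{split}) shows that this subspace is also invariant under $\Gamma(E)$. So $v_{\rm o}$ is a combination of at most $d$ eigenvectors of $\Gamma(E)$. We show that this fails for $E=-\varkappa^2/2$ with $\varkappa\to\infty$.

Put $z_0=\varkappa/\omega_z$ and $\varkappa'=(\varkappa^2+2s_gE_R)^{1/2}=\varkappa+O(1/\varkappa)$. For $z>0$, Sturm comparison gives
\[
\varkappa\coth\varkappa z\le\psi_{\rm o}'/\psi_{\rm o}\le\varkappa'\coth\varkappa'z.
\]
Hence $v_{\rm o}(z_0+y)/v_{\rm o}(z_0)\to e^{-\omega_zy^2/2}$. For large $\varkappa$ and $y>-z_0$, the ratio is at most $e^{|y|-\omega_zy^2/2}$, so the convergence also holds in $L^2$.

Let $\theta(z)=\vartheta(z-z_0)$, with $\vartheta$ a fixed smooth function of compact support. Within unit distance of the support, Taylor's formula and (\ref{gauss}) give
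\begin{equation}
|{\cal N}\theta|\le C\int_0^\infty d\beta\,e^{-\beta\epsilon}\beta^{-3/2}\big(\beta^2\varkappa+\beta+\beta^4\varkappa^2\big)=O(1/\varkappa).
\end{equation}
Elsewhere, $|{\cal N}\theta|$ is bounded by the convolution of $|\theta|$ with $\int d\beta\,e^{-\beta\epsilon-y^2/\beta}/(8\pi^2\beta^2)$, restricted to $|y|>1$. The $L^1$ norm of this kernel tends to zero, so $\|{\cal N}\theta\|\to0$.

Also, ${\cal V}_0(z_0+y)-{\cal V}_0(z_0)\to sy$ locally uniformly, with $s=\omega_z/(8\pi)$. Together with (\ref{V0}) and (\ref{Gbounds}) this gives
\begin{equation}
\big\|[\Gamma(E)-{\cal V}_0(z_0)-s(z-z_0)]\theta\big\|\to0.
\end{equation}

For $i=0,\dots,d$, let $\theta_i$ be the normalized odd extension of a nonnegative bump of fixed shape, with center $z_0+i$ and half-width $\Delta<1$. With $\Lambda_i={\cal V}_0(z_0)+si$ and $\hat v=v_{\rm o}/\|v_{\rm o}\|$, we have
\begin{equation}
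\|(\Gamma-\Lambda_i)\theta_i\|\le s\Delta+o(1),\qquad |\langle\hat v,\theta_i\rangle|\ge c\sqrt\Delta-o(1),
\end{equation}
where $c>0$ is independent of $\Delta$.

If $\hat v$ had no component with eigenvalue within $s/3$ of $\Lambda_i$, the first inequality would give $|\langle\hat v,\theta_i\rangle|\le3\Delta+o(1)$. This contradicts the second for small $\Delta$. Hence $\hat v$ has components in $d+1$ disjoint spectral intervals, which is the desired contradiction.

\subsection{Proof of (ii)}

For $E$ in the band we have $QR_0(E)^2\ge QR_0(E_{\rm ref})^2$. Differentiating (\ref{K}) therefore gives
\begin{equation}
-K'(E)\ge\tau R_0(E_{\rm ref})^2\tau^\dagger-\Xi(E),\qquad
\Xi(E)=\chi_0(0)^2\,\phi_0\big[\partial_EG_E|_{E_{\rm ref}}-\partial_EL_E\big]\phi_0.\label{Kprime}
\end{equation}
Let $K(E)\eta=\lambda\eta$, with $\|\eta\|=1$ and $\lambda$ large. Since $K-\Gamma_{\rm ref}$ is uniformly bounded on the band,
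\[
\langle\eta,\Gamma_{\rm ref}\eta\rangle=\lambda+O(1),\qquad \|\Gamma_{\rm ref}^{-1}\eta\|=O(1/\lambda).
\]

For any $\epsilon'>0$, Eq.~(\ref{diff}) gives $\Gamma(E_{\rm ref}-\epsilon')-\Gamma_{\rm ref}\le\epsilon'\,\tau R_0(E_{\rm ref})^2\tau^\dagger$. Choose $\epsilon'=(8\pi\lambda)^2$. Then $\Gamma(E_{\rm ref}-\epsilon')\ge2\lambda$ by (\ref{Gbounds}), and so
\begin{equation}
\langle\eta,\tau R_0(E_{\rm ref})^2\tau^\dagger\eta\rangle\ge\frac{\lambda-O(1)}{64\pi^2\lambda^2}.\label{lower}
\end{equation}

Next we show that $\Xi$ is negligible. The bracket in the definition of $L_E$ equals $z-z'+O((z-z')^3)$, so $\partial_EL_E$ is twice continuously differentiable. By (\ref{green}) the same holds for $\partial_EG_E$. The kernel of $\Xi$ and these derivatives have Gaussian decay. By the last bound in (\ref{Gbounds}), the operator $\hat\Xi=\Gamma_{\rm ref}^{1/2}\,\Xi\,\Gamma_{\rm ref}^{1/2}$ is therefore Hilbert--Schmidt, and it depends continuously on $E$.

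The vectors $\hat\eta=\lambda^{1/2}\Gamma_{\rm ref}^{-1/2}\eta$ are bounded. They tend weakly to zero as $\lambda\to\infty$, because $\langle\varphi,\hat\eta\rangle=\lambda^{1/2}\langle\Gamma_{\rm ref}^{1/2}\varphi,\Gamma_{\rm ref}^{-1}\eta\rangle=O(\lambda^{-1/2})$ for $\varphi$ in the domain of $\Gamma_{\rm ref}^{1/2}$. Thus $\lambda\langle\eta,\Xi\eta\rangle=\langle\hat\eta,\hat\Xi\hat\eta\rangle\to0$, uniformly on the band.

Combining this with (\ref{Kprime}), (\ref{lower}) and the Hellmann--Feynman formula, we find
\begin{equation}
\frac{d\lambda_j}{dE}\le-\frac{1-o(1)}{64\pi^2\lambda_j},\qquad\text{that is,}\qquad \frac{d(4\pi\lambda_j)^2}{dE}\le-\frac12+o(1).
\end{equation}
This proves (ii).

\begin{thebibliography}{99}
\bibitem{Gorshkov} A. V. Gorshkov {\it et al.}, Nat. Phys. {\bf 6}, 289 (2010).
\bibitem{Z16} R. Zhang, D. Zhang, Y. Cheng, W. Chen, P. Zhang, and H. Zhai, Phys. Rev. A {\bf 93}, 043601 (2016).
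\bibitem{Cheng} Y. Cheng, R. Zhang, P. Zhang, and H. Zhai, Phys. Rev. A {\bf 96}, 063605 (2017).
\bibitem{ZZ18} R. Zhang and P. Zhang, Phys. Rev. A {\bf 98}, 043627 (2018).
\bibitem{Riegger} L. Riegger {\it et al.}, Phys. Rev. Lett. {\bf 120}, 143601 (2018).
\bibitem{ZZ} R. Zhang and P. Zhang, Phys. Rev. A {\bf 101}, 013636 (2020); arXiv:1908.04482.
\bibitem{Buchler} H. P. B\"uchler, Phys. Rev. Lett. {\bf 104}, 090402 (2010).
\bibitem{Adlong} H. S. Adlong, J. Levinsen, and M. M. Parish, arXiv:2409.12908.
\bibitem{Amaricci} A. Amaricci, A. Richaud, M. Capone, N. Darkwah Oppong, and F. Scazza, arXiv:2505.14630.
\bibitem{Xu} C. Xu and P. Zhang, arXiv:2611.40666.
\bibitem{Rittenhouse} S. T. Rittenhouse, P. Giannakeas, and N. P. Mehta, arXiv:2106.07586.
\bibitem{Xiao} D.-W. Xiao, R. Zhang, and P. Zhang, arXiv:2108.01025.
\bibitem{Duan} L.-M. Duan, Phys. Rev. Lett. {\bf 95}, 243202 (2005).
\bibitem{Stecher} J. von Stecher, V. Gurarie, L. Radzihovsky, and A. M. Rey, Phys. Rev. Lett. {\bf 106}, 235301 (2011).
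\bibitem{Wall} M. L. Wall and L. D. Carr, Phys. Rev. Lett. {\bf 109}, 055302 (2012); arXiv:1212.3002.
\bibitem{Cui} X. Cui, arXiv:1612.06487.
\bibitem{CaseKac} K. M. Case and M. Kac, J. Math. Phys. {\bf 14}, 594 (1973).
\bibitem{Teschl} G. Teschl, {\it Jacobi Operators and Completely Integrable Nonlinear Lattices} (AMS, Providence, 2000).
\bibitem{VY} A. Volberg and P. Yuditskii, Commun. Math. Phys. {\bf 226}, 567 (2002).
\bibitem{DS} D. Damanik and B. Simon, arXiv:math/0502487.
\bibitem{Childs} A. M. Childs and DJ Strouse, J. Math. Phys. {\bf 52}, 082102 (2011).
\bibitem{Kohn} W. Kohn, Phys. Rev. {\bf 115}, 809 (1959).
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Sec. 28.2 (ordering of the Mathieu eigenvalues).
\bibitem{Peano} V. Peano, M. Thorwart, C. Mora, and R. Egger, New J. Phys. {\bf 7}, 192 (2005).
\bibitem{MC} P. Massignan and Y. Castin, Phys. Rev. A {\bf 74}, 013616 (2006).
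\bibitem{Posilicano} A. Posilicano, J. Funct. Anal. {\bf 183}, 109 (2001).
\bibitem{CDF} M. Correggi, G. Dell'Antonio, and D. Finco, arXiv:0708.0371.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic, New York, 1978), Theorem XIII.13.
\bibitem{SZ} J. Sj\"ostrand and M. Zworski, J. Amer. Math. Soc. {\bf 4}, 729 (1991).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Theorem VII-3.9.
\bibitem{NT} Y. Nishida and S. Tan, Phys. Rev. A {\bf 82}, 062713 (2010).
\end{thebibliography}

\end{document}
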